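\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathscr L}
\newcommand{\cA}{\mathscr A}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\cV}{\mathscr V}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}

\title[Rate of caustic formation]{Eyring--Kramers formula for the rate of caustic formation of inertial particles: the white-noise case in every dimension}
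\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the rate at which a heavy particle crosses caustics in a smooth isotropic random flow which is white in time, when the inertia parameter $\e$ tends to $0$. This rate is classical in dimension one. In dimensions two and three, Wilkinson, Mehlig and their collaborators proposed an activated law with numerically fitted actions. We prove that in every dimension $d$ and for every compressibility, the rate is equivalent to $C\e^{1-d}e^{-1/(6\e^2)}$, with $C$ in closed form, and that the caustics are asymptotically Poissonian. The underlying matrix Riccati diffusion is in general non-Gibbsian, may be degenerate, and has a non-compact manifold of saddle points. The proof uses Lyapunov functions and a quasi-mode obtained by averaging over the directions of $\R^d$.
\end{abstract}

\maketitle

\section{Introduction and main result}

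\subsection{Setting and assumptions}
Fix $d\ge2$. We equip real $d\times d$ matrices with the Frobenius product, written with a colon, and its norm $|\cdot|$. Let $(M_t,V_t)$ solve the linear matrix equation
\begin{equation}\label{lin}
dM_t=V_t\,dt,\qquad dV_t=-V_t\,dt+\e\,dW_t\,M_t,\qquad (M_0,V_0)=(I,Z_0).
\end{equation}
Here $W$ is a centered matrix Brownian motion which satisfies the following.
\begin{enumerate}
\item[] \textbf{[A]} There are $\Gamma,b\in\R$ with $b<2$, $4\Gamma+b\ge2$ and $2+(d-1)b\ge0$ such that
$$\E[W_{ij}(1)W_{kl}(1)]=2\Gamma\,\delta_{ik}\delta_{jl}+b\,\delta_{ij}\delta_{kl}+(2-b-2\Gamma)\,\delta_{il}\delta_{jk}.$$
\end{enumerate}
Equation \eqref{lin} is the linearization of the motion of a particle dragged by a random fluid according to Stokes' law. Homogeneous isotropic flows correspond to $b=1-\Gamma$, with $\Gamma$ ranging from $\frac13$ (potential flows) to $\frac{d+1}{d-1}$ (incompressible flows), see Section~\ref{s.flow}. The parameter $\e^2$ is proportional to the Stokes number.

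The particle \emph{crosses a caustic} at time $t$ if $\det M_t=0$. We denote by $N(a,a']$ the number of such times in $(a,a']$, we set $N(t)=N(0,t]$, and we let $\tau$ be the first of them. Between two caustics, the velocity gradient $Z_t=V_tM_t^{-1}$ solves
\begin{equation}\label{ric}
dZ_t=-(Z_t+Z_t^2)\,dt+\e\,dW_t .
\end{equation}

\subsection{Purpose of this work}
Caustics allow neighbouring particles to collide at a large relative speed, and they have been proposed as a mechanism for the onset of rain \cite{FFS,WMB}. In dimension one, their rate $J$ is given by a quadrature, and $J\sim\frac1{2\pi}e^{-1/(6\e^2)}$ as $\e\to0$ \cite{WM03}.

Wilkinson and Mehlig \cite{WM05} considered the two-dimensional problem. They predicted $J\sim J_0e^{-S/\e^2}$, allowed for an algebraic dependence of $J_0$ on $\e$, and found $S\approx0.14$ numerically. In \cite{WMB} this law is used with a constant $J_0$, with $S\approx0.14$ for $d=2$ and $S\approx0.12$ for $d=3$. To our knowledge, the prefactor has not been determined for any isotropic flow in dimension $d\ge2$, even formally. We determine it in all cases.

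\subsection{Direct consequences of Assumption \textbf{[A]}}
The covariance operator of $W$ is
$$\mathscr C(E)=2\Gamma E+b(\tr E)I+(2-b-2\Gamma)E^{\mathsf T}.$$
Its eigenvalues on symmetric traceless, antisymmetric and scalar matrices are $2-b$, $4\Gamma+b-2$ and $2+(d-1)b$. Up to normalization, \textbf{[A]} thus covers every $O(d)$-invariant noise with a nonzero symmetric traceless part. It implies that $\Gamma>0$ and that
$$b':=2-4\Gamma\le b<2 .$$

The origin is the stable equilibrium of the drift of \eqref{ric}. The equilibria with one unstable direction are the opposites of the rank-one projectors, orthogonal or not. They form a non-compact manifold of dimension $2d-2$. Only the subset
$$\cP=\{-n\otimes n:\ n\in S^{d-1}\}$$
will contribute to the rate.

\subsection{Main result}
For $a<2$, set
\begin{equation}\label{T}
T(a)=\prod_{j\ge1}\Big(1-\frac a{j(j+1)}\Big)=-\frac{\cos\big(\pi\sqrt{a+1/4}\big)}{\pi a}>0,\qquad T(0)=1,
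\end{equation}
and define
\begin{equation}\label{kappa}
\kappa=\frac{|S^{d-1}|}{4\pi}\Bigg(\frac{T(b)}{\e\sqrt{\pi\,T(2-4\Gamma)}}\Bigg)^{d-1}e^{-\frac1{6\e^2}} .
\end{equation}
Let $\cO=\{Z:|Z|\le1/2\}$. We write $O(\e^\infty)$ for a quantity which is $O(\e^k)$ for all $k$.

\begin{theorem}\label{th1}
Assume \emph{\textbf{[A]}}. As $\e\to0$, the following holds uniformly in $Z_0\in\cO$.
\begin{enumerate}
\item $\E N(t)=(1+O(\e^{1/9}))\,\kappa t+O(\e^\infty)$, uniformly in $t\ge0$.
\item $\E\tau=(1+O(\e^{1/9}))/\kappa$.
\item The finite-dimensional laws of $(N(t/\kappa))_{t\ge0}$ converge to those of a Poisson process of intensity one.
\end{enumerate}
Moreover, for any fixed matrix $Z_0$, the lower and upper limits of $\E N(t)/t$ as $t\to\infty$ are both $(1+O(\e^{1/9}))\kappa$.
\end{theorem}

Two comments are in order.

\smallskip\noindent 1. For flows ($b=1-\Gamma$), the prefactor $\kappa e^{1/(6\e^2)}$ is approximately
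$$
\begin{array}{ll}
0.194\,\e^{-1}&\text{for $d=2$, potential flow,}\\
0.0842\,\e^{-1}&\text{for $d=2$, incompressible flow,}\\
0.038\,\e^{-2}&\text{for $d=3$, incompressible flow.}
\end{array}
$$
We have not tried to optimize the error term.

\smallskip\noindent 2. The action is $1/6$ in all dimensions, and the prefactor is not constant. The local slope of the Arrhenius plot of $\kappa$ is
$$-\frac{d\log\kappa}{d(\e^{-2})}=\frac16-\frac{d-1}2\e^2 .$$
At $\e^2=0.05$, it equals $0.142$ for $d=2$ and $0.117$ for $d=3$. This is a plausible explanation of the fitted values quoted above.

\subsection{Related results}
The variables $x$ and $Y$ used below, and the action $1/6$, appear in the formal WKB analysis of pairs of particles, see \cite{MW04} and the review \cite{GM}. Ergodicity of the pair process is proved in \cite{GHW}. Piterbarg \cite{Pi} gave upper and lower bounds on the mean number of caustics in two particular planar models. Optimal fluctuations leading to caustics in flows with a long correlation time are studied in \cite{Mei}.

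When $W$ is symmetric, \eqref{ric} is, after a shift, the Riccati equation of a matrix Schr\"odinger operator with a white-noise potential, and its eigenvalues form a Markov process. We refer to \cite{AD} for Poisson statistics in the scalar case. Fyodorov \cite{Fy} recently gave exact formulas for the three Dyson classes and studied the Lifshitz tail. His real case is $(\Gamma,b)=(\frac12,0)$, which is not the gradient of a homogeneous flow. For a flow with vorticity, $Z$ is not normal and the reduction to eigenvalues is lost.

For non-Gibbsian diffusions with an isolated saddle point, prefactors have been obtained formally from a Riccati equation and a transport equation along the optimal path \cite{MS,BR}; see also the recent preprint \cite{DW}. Our quasi-mode has this classical structure. It is tested against a measure which is only known asymptotically, as is done in \cite{LMN} for a non characteristic boundary. The additional device needed here is to build the quasi-mode on pairs $(Z,n)$ and to average over $n\in S^{d-1}$. This resolves the continuum of optimal paths which meet at the origin.

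\subsection*{Notation}
From now on \textbf{[A]} holds and $\e$ is small. The constants $C,c>0$ depend only on $d,\Gamma,b$. We set
\begin{gather*}
\Lambda=\log(1/\e),\qquad\delta=\e^{7/8},\qquad\rho=\e^{1/3},\\
U(x)=\frac{x^2}2-\frac{x^3}3,\qquad w(x)=U'(x)=x(1-x).
\end{gather*}
We fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\section{Asymptotic behavior of the occupation measure}

\subsection{Lifting to the sphere}
Let $L$ be the generator of \eqref{ric}. For $n\in S^{d-1}$, let $\Pi=I-n\otimes n$ and
$$x=-n\cdot Zn,\qquad Y=\Pi Zn=Zn+xn,\qquad s=|Y|^2 .$$
For fixed $Z$, the field $Y$ is tangent to the sphere, and $\dv Y=\tr Z+d\,x$. Define
$$\cL=L+Y\cdot\nabla_n,\qquad\cA=\cL+\dv Y,\qquad\q(f,g)=\frac{\e^2}2\nabla_Zf:\mathscr C\nabla_Zg .$$
Then $\cL(fg)=f\cL g+g\cL f+2\q(f,g)$ and $\cL\phi(f)=\phi'(f)\cL f+\phi''(f)\q(f,f)$. Let $\langle F\rangle(Z)$ be the average of $F(Z,\cdot)$ over the sphere. The divergence theorem gives
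\begin{equation}\label{inter}
L\langle F\rangle=\langle\cA F\rangle .
\end{equation}

Along the flow $\dot Z=-Z-Z^2$, $\dot n=Y$, one has $\frac d{dt}(Zn)=-(1-x)Zn$. Moreover $s=|Zn|^2-x^2$, $\nabla_Zx=-n\otimes n$, $\nabla_Zs=2Y\otimes n$ and $\mathscr C(n\otimes n)=2n\otimes n+b\Pi$. It follows that
\begin{equation}\label{rules}
\begin{gathered}
\cL x=-w(x)-s,\qquad\cL s=-2w'(x)s+2\Gamma(d-1)\e^2,\\
\q(x,x)=\e^2,\qquad\q(x,s)=0,\qquad\q(s,s)=4\Gamma\e^2s .
\end{gathered}
\end{equation}

\subsection{The optimal paths}
For $a<2$, let $T_j$ be the product of the first $j$ factors in \eqref{T}, and set
$$m_a(x)=(1-x)\sum_{j\ge0}T_jx^j=1-a\sum_{j\ge1}\frac{T_{j-1}}{j(j+1)}x^j .$$
This function is positive and monotone on $[0,1]$, with $m_a(0)=1$ and $m_a(1)=T(a)$. Comparing coefficients gives
\begin{equation}\label{ode}
w\,m_a''+2(1-x)m_a'+a\,m_a=0 .
\end{equation}
The coefficients are $O(j^{-2})$. Hence, with $\ell(x)=1+|\log(1-x)|$, we have on $[0,1)$
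\begin{equation}\label{mb}
|m_a'|\le C\ell,\qquad|m_a''|\le C(1-x)^{-1},\qquad|m_a'''|\le C(1-x)^{-2}.
\end{equation}
Let $\beta=wm_b'/m_b$ on $[0,1)$, and $\beta=0$ on $[1,\infty)$. On $[0,1)$,
\begin{equation}\label{beta}
w\beta'=-\beta-\beta^2-bw,\qquad|\beta|\le Cw\ell,\qquad|\beta'|\le C\ell,\qquad|\beta''|\le\frac C{1-x}.
\end{equation}
When $x=x(Z,n)\ge0$, we define
$$Z_*=-x\,n\otimes n+\beta(x)\Pi,\qquad\Delta=Z-Z_* .$$
For fixed $n$, the curve $x\in[0,1]\mapsto Z_*$ joins the origin to $\cP$. Note that
\begin{equation}\label{Delta}
n\cdot\Delta n=0,\qquad\Delta n=Y,\qquad\dv Y=(d-1)(\beta+x)+\tr\Delta .
\end{equation}

\subsection{Estimates near the origin}
Let $Z_0\in\cO$, and let $\sigma$ be the exit time from
$$D=\Big\{Z:\ |Z|<1/\e,\ \max_nx(Z,n)<1-\delta\Big\}.$$
It has a finite mean, since $Z_{11}$ has a bounded drift in $D$ and a nondegenerate noise. Define the occupation measure $\mu$ by $\int f\,d\mu=\E\int_0^\sigma f(Z_t)\,dt$, and set
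$$\Theta=\E\sigma+e^{1/(8\e^2)},\qquad\cV=\exp\sqrt{1+|Z|^2/\e^2}.$$

\begin{lemma}\label{home}
We have $\E\cV(Z_\sigma)+\int\cV\,d\mu\le C\Theta$. In particular,
$$\int|Z|^2d\mu\le C\e^2\Theta,\qquad\P(|Z_\sigma|=1/\e)\le Ce^{-1/\e^2}\Theta .$$
If $\zeta\in C_c^\infty(\R)$ has standard Gaussian mean $\bar\zeta$, then $\int\zeta(x/\e)\,d\mu=\bar\zeta\,\E\sigma+O(\e)\Theta$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\bar x=\max_nx$, so that $\bar x\le\min(|Z|,1-\delta)$ on $D$. Since $Z:Z^2=\sum_iZe_i\cdot Z(Ze_i)\ge-\bar x|Z|^2$, we have
$$\frac{L\cV}{\cV}\le C-\frac{(1-\bar x)|Z|^2}{\e\sqrt{|Z|^2+\e^2}} .$$
The right-hand side is at most $-1$ for $C'\e\le|Z|\le1/2$ if $C'$ is large. The same holds for $|Z|\ge1/2$, because $\delta/\e\to\infty$. Thus $L\cV\le C-\cV$ on $D$, and Dynkin's formula gives the first claim.

For the last one, we follow Stein's method. Let $G$ solve $G''(y)-yG'(y)=\zeta(y)-\bar\zeta$ with $G'$ bounded. Since $Lx=-x+n\cdot Z^2n$, we get $LG(x/\e)=\zeta(x/\e)-\bar\zeta+O(|Z|^2/\e)$. We apply Dynkin's formula again, noting that $G(x/\e)=O(\e^{-2})$ on $D$.
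\end{proof}

\subsection{Concentration near the optimal paths}

\begin{proposition}\label{conc}
Set $p_\e=e^{-1/(6\e^2)}\E\sigma$. Uniformly in $Z_0\in\cO$,
\begin{equation}\label{pe}
p_\e\ge\exp(-\e^{-1/4}),\qquad\P\big(\dist(Z_\sigma,\cP)>2\rho\big)=O(\e^\infty)p_\e,
\end{equation}
and
\begin{equation}\label{occ}
\int\Big\langle\one_{x\ge0}\exp\Big(\frac{U(x)}{\e^2}+\frac{\min(|\Delta|,\rho)}{\e^{2/3}}-\e^{-1/4}\one_{x>1/2}\Big)\Big\rangle d\mu\le e^{C\Lambda^2}\E\sigma .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1 and 2, we assume $Z\in\overline D$ and $x\ge\e\Lambda$, so that $w\ge\e$. Let
$$\tilde\cL f=\cL f+2\q(U(x)/\e^2,f)=\cL f-w\,(2n\otimes n+b\Pi):\nabla_Zf .$$
By \eqref{rules}, $\tilde\cL x=w-s$, and for $\Xi=U(x)/\e^2+f$,
\begin{equation}\label{tilt}
e^{-\Xi}\cA e^\Xi=w'-\frac{ws}{\e^2}+\dv Y+\tilde\cL f+\q(f,f).
\end{equation}

\smallskip\noindent\textbf{Step 1: a distance to the optimal paths.}
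The equation in \eqref{beta} says that $w\,\partial_xZ_*=-Z_*-Z_*^2-w(2n\otimes n+b\Pi)$. Therefore
$$\tilde\cL\Delta=-\Delta-Z_*\Delta-\Delta Z_*-\Delta^2+s\,\partial_xZ_*-\e^2\beta''\Pi+(x+\beta)(Y\otimes n+n\otimes Y).$$
Split $\Delta$ into blocks along $\R n\oplus n^\perp$. Its $(n,n)$ entry vanishes. On the other blocks, $\Delta\mapsto-\Delta-Z_*\Delta-\Delta Z_*$ is the multiplication by $-1+x-\beta$ or by $-1-2\beta$. Both are at most $2|\beta|$.

Let $\theta(x)=\exp\int_x^12|m_b'|/m_b$. Then $1\le\theta\le C$ and $w\theta'=-2|\beta|\theta$. By \eqref{mb} and \eqref{beta}, $\theta'$ and $\beta'$ are $O(\Lambda)$, while $\theta''$ and $\beta''$ are $O(1/\delta)$. On the set where $|\Delta|\le2\rho$, we obtain
$$\theta\Delta:\tilde\cL(\theta\Delta)\le C|\Delta|\,(\rho^2+\Lambda s+x\sqrt s).$$
Let $\psi=(\theta^2|\Delta|^2+\e^2)^{1/2}$. The remaining term in $\tilde\cL\psi$ is at most $C\e^2\Lambda^2/\psi\le\rho^2$. Thus $\tilde\cL\psi\le C(\rho^2+\Lambda s+x\sqrt s)$ where $\psi\le2\rho$.

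Set $\Psi=\rho\,j(\psi/\rho)$, where $j$ is smooth, concave and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Then $\min(|\Delta|,\rho)\le\Psi\le\min(\psi,2\rho)$. The function $f_1=\e^{-2/3}\Psi$ satisfies
$$\tilde\cL f_1\le C+C\e^{-2/3}(\Lambda s+x\sqrt s)\le CR+\frac{ws}{2\e^2},\qquad\q(f_1,f_1)\le C\e^{2/3}\Lambda^2,$$
where $R(x)=1+\e^{2/3}/(1-x)$. We used Young's inequality and $w\ge\e$.

\smallskip\noindent\textbf{Step 2: the Lyapunov function.}
Let $f_2=\log\det(2I+Z)$. On $\overline D$, the symmetric part of $2I+Z$ is at least $I$. So $0\le f_2\le C\Lambda$, and the first two derivatives of $f_2$ are bounded. The identity $Z+Z^2=(2I+Z)(Z-I)+2I$ gives $\tilde\cL f_2=-\tr Z+O(1)$. Hence $\dv Y+\tilde\cL f_2=O(1)$.

Let $f_3=-C_1\int_{\e\Lambda}^xR/w$. On $[\e\Lambda,1-\delta]$ we have
$$\frac{\e^2R}{w^2}\le C(\Lambda^{-2}+\e^{8/3}\delta^{-3})=o(1),\qquad0\le-f_3\le CC_1(\Lambda+\e^{-5/24}\one_{x>1/2}).$$
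For fixed $C_1$, the first bound gives $\tilde\cL f_3=-C_1R+o(1)+o(ws/\e^2)$ and $\q(f_3,f_3)=o(R)$. We take $f=f_1+f_2+f_3$ in \eqref{tilt} and fix $C_1$ large. This yields $\cA e^\Xi\le-e^\Xi$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $F=\chi(x/(\e\Lambda))e^\Xi$. For $0\le x\le2\e\Lambda$ we have $U/\e^2\le2\Lambda^2$ and $|\Delta|\le C|Z|$. The terms produced by the cut-off are thus bounded by $e^{C\Lambda^2}\cV$, and $\cA F\le-F+e^{C\Lambda^2}\cV$ on $\overline D\times S^{d-1}$. Since $U(1/2)=1/12$, we also have $\langle F\rangle(Z_0)\le\Theta$. By \eqref{inter}, Dynkin's formula and Lemma~\ref{home},
\begin{equation}\label{dyn}
\E\langle F\rangle(Z_\sigma)+\int\langle F\rangle\,d\mu\le e^{C\Lambda^2}\Theta .
\end{equation}
If $|Z_\sigma|<1/\e$, there is $n_*$ with $x(Z_\sigma,n_*)=1-\delta$. We have $|\nabla_n\Xi|\le\e^{-C}$ near $n_*$, and $U(1-\delta)\ge\frac16-\frac{\delta^2}2$. Therefore
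$$\langle F\rangle(Z_\sigma)\ge\exp\Big(\frac1{6\e^2}-\frac23\e^{-1/4}+\frac{\min(|\Delta(Z_\sigma,n_*)|,\rho)}{\e^{2/3}}\Big).$$
Together with \eqref{dyn} and Lemma~\ref{home}, this gives $\Theta\ge\exp(\frac1{6\e^2}-\frac34\e^{-1/4})$. Hence $\Theta\le2\E\sigma$, and the first part of \eqref{pe} follows.

If $\dist(Z_\sigma,\cP)>2\rho$, then $|\Delta(Z_\sigma,n_*)|\ge\rho$, and the lower bound gains a factor $\exp(\e^{-1/3})$. This proves the second part. Finally, \eqref{occ} follows from \eqref{dyn} where $x\ge2\e\Lambda$, and from Lemma~\ref{home} where $0\le x\le2\e\Lambda$.
\end{proof}

\section{Renewal point of view}

\subsection{Counting caustics}
Let $\Phi_t$ be the $2d\times2d$ fundamental matrix of \eqref{lin}, and let $\Phi_t^0$ be its value for $\e=0$. The caustics and the matrix $Z_t$ depend only on the column space of the frame $\binom{M_t}{V_t}$, which is a strong Markov process. In this subsection we allow any initial frame $\xi$ of rank $d$, and we may take it orthonormal. Let $\tau_\cO$ be the first time at which $M_t$ is invertible and $Z_t\in\cO$.

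We use two standard facts from Malliavin calculus \cite[Sections 2.1 and 2.2]{Nu}, where $\|\cdot\|_{k,p}$ are the Sobolev norms on the Wiener space. First, for $t\le4$ and all $k,p$,
\begin{equation}\label{norms}
\|\Phi_t-\Phi_t^0\|_{k,p}\le C_{k,p}\,\e\sqrt t .
\end{equation}
Second, let $X$ be a smooth $\R^d$-valued variable with nondegenerate Malliavin matrix $\gamma_X$, and let $G\ge0$ be smooth. Integrating by parts $d$ times gives an integer $p=p(d)$ such that
\begin{equation}\label{ibp}
\E[G\,\one_{|X|\le r}]\le Cr^d\big(1+\|(\det\gamma_X)^{-1}\|_{L^p}+\|X\|_{p,p}\big)^p\|G\|_{p,p}.
\end{equation}
We denote by $\sv$ the smallest singular value of a square matrix.

\begin{lemma}\label{rice}
There is an integer $p$ such that the following holds for all orthonormal frames $\xi$.
\begin{enumerate}
\item Let $t\in(0,4]$ and $r>0$. Let $\mathsf K$ be a $d\times2d$ matrix with singular values in $[\frac12,2]$, and let $G$ be a nonnegative polynomial in $\Phi_t$. Then
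$$\E[G\,\one_{\sv(\mathsf K\Phi_t\xi)\le r}]\le Cr(\e t)^{-p}\|G\|_{p,p}.$$
\item If $G_t$ is a nonnegative polynomial in $\Phi_t$ with coefficients continuous in $t$, then
$$\E\sum_{t\in(0,4]:\ \det M_t=0}G_t\le C\e^{-p}\sup_{0<t\le4}t^{-p}\|G_t\|_{p,p}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix unit vectors $n\in\R^d$ and $\eta\in\R^{2d}$. For $u\le t$, write $\Phi_u\xi n=(y_u,v_u)$ and $(\Phi_t\Phi_u^{-1})^{\mathsf T}\eta=(\eta_u^1,\eta_u^2)$. For vectors $y,z$, the variance of $z\cdot W_1y$ is at least $\min(2,2\Gamma)|y|^2|z|^2$. The Malliavin matrix $\gamma$ of $\Phi_t\xi n$ therefore satisfies
$$\eta\cdot\gamma\eta\ge c\,\e^2\int_0^t|y_u|^2|\eta_u^2|^2\,du .$$
Both $y$ and $\eta^2$ are $C^1$, with $y'=v$ and $(\eta^2)'=\eta^2-\eta^1$. Let
$$\mathsf G=C\big(1+\|\Phi\|_{C^{1/4}[0,4]}+\|\Phi^{-1}\|_{C^{1/4}[0,4]}\big)^2 ,$$
whose moments are bounded uniformly in $\e\le1$. Each $z\in\{y,\eta^2\}$ satisfies $|z|+|z'|\ge1/\mathsf G$ and $\|z'\|_{C^{1/4}}\le\mathsf G$.

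Split $[0,t]$ into at most $C\mathsf G^8$ intervals on which $z'$ varies by at most $1/(4\mathsf G)$. If one of them contains a point where $|z|\le r'\le1/(2\mathsf G)$, then the component of $z$ in some fixed direction has derivative at least $1/(4\mathsf G)$ on it. Hence $\{u:|z_u|\le r'\}$ has measure at most $C\mathsf G^9r'$. Taking $r'=ct\,\mathsf G^{-9}$ gives $\gamma\ge c\,\e^2t^5\mathsf G^{-36}$. The same bound then holds for $X_n=\mathsf K\Phi_t\xi n$.

The claim is trivial for $r>1$. Let $r\le1$ and $\mathsf Q_t=1+|\Phi_t|^2$. If $\sv(\mathsf K\Phi_t\xi)\le r$, then $|X_n|\le2r$ on a spherical cap of radius $r/\mathsf Q_t$. So the indicator of this event is at most $C(\mathsf Q_t/r)^{d-1}\langle\one_{|X_n|\le2r}\rangle$. We conclude by \eqref{ibp} with the weight $G\,\mathsf Q_t^{d-1}$.

(2) Consider a uniform grid $(t_j)$ of $(0,4]$ with mesh $r$. Almost surely, for $r$ small, a zero of $\det M$ in $(t_{j-1},t_j]$ forces $\sv(M_{t_j})\le r\mathsf Q_{t_j}$. Moreover,
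$$\one_{\sv(M_t)\le r\mathsf Q_t}\le\sum_{k\ge0}4^{-k}\,\mathsf Q_t^2\,\one_{\sv(M_t)\le2^{k+1}r}.$$
We apply (1), sum over $j$, and let $r\to0$ using Fatou's lemma. This gives the claim after enlarging $p$.
\end{proof}

\begin{proposition}\label{count}
\begin{enumerate}
\item For every initial frame, $\E\tau_\cO\le C\Lambda$.
\item If $|Z_0|\le1/\e$, then $\E N(\tau_\cO)\le\e^{-C}$.
\item There is $r_0>0$ such that $\E|N(\tau_\cO)-1|=O(\e^\infty)$ whenever $\dist(Z_0,2\cP)\le r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $k=\lceil K\Lambda\rceil$. With probability $1-o(1)$, all the matrices $\Phi_{j+1}\Phi_j^{-1}$, $1\le j\le k$, are within $\e^{1/2}$ of $\Phi_1^0$. We work on this event, which is independent of $\Phi_1$.

For a unit vector $n$, let $a_j=(M_j+V_j)n$ and $v_j=V_jn$. In these coordinates, $\Phi_1^0$ is the map $(a,v)\mapsto(a,e^{-1}v)$. Hence, with $c_0=1/(10\sqrt d)$,
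$$|v_{j+1}|-c_0|a_{j+1}|\le\tfrac12\big(|v_j|-c_0|a_j|\big),\qquad\text{so that}\qquad|v_{k+1}|\le c_0|a_{k+1}|+2^{-k}|\Phi_1| .$$
Also $\mathsf K=(I,I)\Phi_{k+1}\Phi_1^{-1}=(I,I)+o(1)$. Applying Lemma~\ref{rice}(1) conditionally on $\mathsf K$, we get $\min_n|a_{k+1}|\ge\e^{p+1}$ and $|\Phi_1|\le1/\e$ with probability $1-o(1)$. For $K$ large, this gives $|v_{k+1}|\le2c_0|a_{k+1}|$ for all $n$, and so $Z_{k+1}\in\cO$. The Markov property yields (1).

(2) Lemma~\ref{rice}(2) with $G_t=t^p$ gives $\E N(1,2]\le\e^{-C}$ for every frame. By (1) and the Markov property,
\begin{equation}\label{late}
\E N(1,\tau_\cO+1]\le\sum_{j\ge0}\E\big[\one_{\tau_\cO>j}\,N(j+1,j+2]\big]\le\e^{-C}.
\end{equation}
If $|Z_0|\le1/\e$, a caustic at time $t$ forces $|\Phi_t-I|\ge\e/2$. The weight $G_t=(2|\Phi_t-I|/\e)^{2p}$ and \eqref{norms} then give $\E N(1)\le\e^{-C}$.

(3) For $\e=0$ and $Z_0=-2n\otimes n$, we have $\det M_t=2e^{-t}-1$ and $Z_t=2(e^t-2)^{-1}n\otimes n$. Call $t\le4$ \emph{typical} if $|\Phi_t-\Phi_t^0|\le r_0$. By continuity, for $r_0$ small, every typical time $t$ has the following properties:
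\begin{itemize}
\item $\frac d{dt}\det M_t<0$, and $\det M_t<0$ if $t=1$;
\item the process is not in $\cO$ if $t\le1$, and it is in $\cO$ if $t=3$.
\end{itemize}
With probability $1-O(\e^\infty)$, all times are typical, and then $N(\tau_\cO)\ge1$ and $\tau_\cO\le3$.

Let $N'$ be the number of atypical zeros of $\det M$ in $(0,4]$. The weights $(|\Phi_t-\Phi_t^0|/r_0)^{2k}$, with $k$ arbitrarily large, give $\E N'=O(\e^\infty)$. Two zeros with negative derivative are separated by a zero with nonnegative derivative, so $N(4)\le1+2N'$. Finally, the caustics in $(4,\tau_\cO]$ contribute at most $\e^{-C}\P(\tau_\cO>3)$ to the mean, by \eqref{late} applied at time $3$.
\end{proof}

\subsection{The process near the saddle points}
A matrix $Z$ close to $\{-\lambda n\otimes n:\ \frac14\le\lambda\le2,\ |n|=1\}$ has exactly one eigenvalue away from $0$. We denote it by $-\lambda$, its spectral projector by $P$, and we set $B=Z+\lambda P$. These are smooth functions of $Z$.

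\begin{lemma}\label{saddle}
Suppose that $|Z_0+n_0\otimes n_0|\le2\rho$ for some unit vector $n_0$. Let $t_*$ be the first time at which
$$\lambda\in\{\tfrac14,2\},\quad\text{or}\quad|P-n_0\otimes n_0|+|B|=C_2\rho,\quad\text{or}\quad t=\e^{-1/2}.$$
If $C_2$ is large, then $\P(\lambda_{t_*}\notin\{\frac14,2\})\le\exp(-\e^{-1/3})$. Moreover, from any stopping time at which $|\lambda-1|\ge\delta$, the conditional probability that $\lambda$ reaches $1$ before $t_*$ is $O(\e^\infty)$.
\end{lemma}

\begin{proof}
The drift of \eqref{ric} commutes with $Z$. Up to time $t_*$, It\^o's formula thus gives
\begin{gather*}
d\lambda=(\lambda(\lambda-1)+O(\e^2))\,dt+\e\,d\mathsf m^1,\qquad dP=O(\e^2)\,dt+\e\,d\mathsf m^2,\\
dB=(-B-B^2+O(\e^2))\,dt+\e\,d\mathsf m^3 .
\end{gather*}
The martingales $\mathsf m^i$ have brackets with bounded derivatives, and that of $\mathsf m^1$ has derivative $2+O(\rho)$. Outside an event of probability $C\exp(-c\e^{-5/6})$, we have $\e\sup_{t\le t_*}|\mathsf m^i_t|\le\rho$. By variation of constants, $|P-n_0\otimes n_0|+|B|$ then stays below $C\rho$, with $C$ independent of $C_2$. We take $C_2>C$.

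With $z=(\lambda-1)/\e$, the drift of $\log(1+z^2)$ is
$$\frac{2\lambda z^2}{1+z^2}+\frac{2(1-z^2)}{(1+z^2)^2}+o(1)\ge\frac15 .$$
The conditional mean of the time remaining before $t_*$ is therefore always at most $C\Lambda$. This gives $\P(t_*=\e^{-1/2})\le\exp(-c\e^{-1/2}/\Lambda)$, and the first claim follows.

For the second claim, note that $\exp(-\delta|\lambda-1|/(20\e^2))$ is a supermartingale as long as $|\lambda-1|\ge\delta/2$. The probability in question is thus at most $\exp(-\e^{-1/4}/40)$.
\end{proof}

\subsection{Sharp asymptotics on one cycle}
Let $Z_0\in\cO$. We define stopping times $\sigma\le\sigma'\le\sigma''\le\varsigma$ as follows.
\begin{itemize}
\item If $\dist(Z_\sigma,\cP)>2\rho$, then $\sigma'=\sigma''=\sigma$.
\item Otherwise, $\sigma''=\sigma+t_*$, where $t_*$ refers to the process restarted at time $\sigma$. In this case $\sigma'$ is the minimum of $\sigma''$ and of the first time after $\sigma$ at which $\lambda=1+\delta$.
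\item The cycle ends at the first time $\varsigma\ge\sigma''$ at which the process is in $\cO$.
\end{itemize}
Let $\mathsf S$ be the event that $\dist(Z_\sigma,\cP)\le2\rho$ and $\lambda_{\sigma'}=1+\delta$. Let $\mathsf B$ be the event that either $\dist(Z_\sigma,\cP)>2\rho$ or $\lambda_{\sigma''}\notin\{\frac14,2\}$.

Since $\lambda$ is the value of $x$ at an eigenvector, $\lambda_\sigma\le1-\delta$. By \eqref{pe} and Lemma~\ref{saddle},
\begin{equation}\label{bad}
\P(\mathsf B)=O(\e^\infty)p_\e,\qquad\P(\mathsf S)=O(\e^\infty),\qquad\P(\mathsf S,\ \lambda_{\sigma''}=\tfrac14)=O(\e^\infty)\P(\mathsf S).
\end{equation}
There is no caustic before $\sigma''$, and $\varsigma=\sigma''$ if $\lambda_{\sigma''}=\frac14$. Proposition~\ref{count}, applied at time $\sigma''$, gives
\begin{equation}\label{cyc}
\E|N(\varsigma)-\one_{\mathsf S}|=O(\e^\infty)(\P(\mathsf S)+p_\e),\qquad\E\varsigma=\E\sigma+O(\e^{-1/2}).
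\end{equation}

\begin{theorem}\label{th2}
Uniformly in $Z_0\in\cO$, we have $\P(\mathsf S)=(1+O(\e^{1/9}))\,\kappa\,\E\sigma$.
\end{theorem}

Sections \ref{s.qm} and \ref{s.proof} contain the proof of this statement. We first check that it suffices.

\begin{proof}[Proof of Theorem~\ref{th1}]
Iterate the cycles. Let $\varsigma_k$ be the end of the $k$-th cycle, $N_k$ its number of caustics, and $I_k=\min(N_k,1)$. Denote by $\E_k$ the expectation given the past at time $\varsigma_{k-1}$. By \eqref{cyc} and Theorem~\ref{th2},
\begin{equation}\label{comp}
\E_kN_k\ \text{ and }\ \E_kI_k\ \text{ are both }\ (1+O(\e^{1/9}))\,\kappa\,\E_k[\varsigma_k-\varsigma_{k-1}].
\end{equation}
Let $\mathsf t=\sup_{Z_0\in\cO}\E\sigma+2\e^{-1/2}$. By \eqref{bad} and Theorem~\ref{th2}, $\kappa\mathsf t=O(\e^\infty)$. By Proposition~\ref{count}(1), the conditional mean of the time remaining in the current cycle is always at most $\mathsf t$. In particular $\E\varsigma^2\le2\mathsf t\,\E\varsigma$, and $K(t)=\min\{k:\varsigma_k\ge t\}$ satisfies $t\le\E\varsigma_{K(t)}\le t+\mathsf t$.

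Let $t'=(\mathsf t/\kappa)^{1/2}$. Then
$$\sum_{k\le K(t-t')}I_k-\one_{\varsigma_{K(t-t')}>t}\le N(t)\le\sum_{k\le K(t)}N_k ,$$
and the indicator has mean at most $\mathsf t/t'=O(\e^\infty)$. Summing \eqref{comp} gives item (1). The last assertion of the theorem then follows from Proposition~\ref{count}(1) and (2).

If $K$ is the first index with $I_K=1$, summing \eqref{comp} up to $K$ gives $1=(1+O(\e^{1/9}))\kappa\,\E\varsigma_K$. Since $0\le\E[\varsigma_K-\tau]\le\mathsf t$, item (2) follows.

For item (3), fix $t$ and let $K=K(t/\kappa)$. The sum $\kappa\sum_{k\le K}\E_k[\varsigma_k-\varsigma_{k-1}]$ differs from $\kappa\varsigma_K$ by a stopped martingale of variance at most $2\kappa^2\mathsf t\,\E\varsigma_K=o(1)$. Hence $\sum_{k\le K}\E_kI_k\to t$ in probability, while $\sup_k\E_kI_k\to0$. For adapted indicators, these two conditions imply that $t\mapsto\sum_{k\le K(t/\kappa)}I_k$ converges to a standard Poisson process \cite[Section 3]{DR}. By \eqref{comp} and item (1), this sum differs from $N(t/\kappa)$ by $o(1)$ in $L^1$.
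\end{proof}

\section{Construction of the quasi-mode}\label{s.qm}

\subsection{General form of the quasi-mode}
We look for a quasi-mode of the form
$$u_g=\langle g(x)A\rangle,\qquad A=e^\phi,\qquad\phi(x,s)=\log k(x)-\frac{\alpha(x)s}{\e^2},$$
where the profile $g$ vanishes for $x\le\e$. Set $L_1g=\e^2g''-wg'$ and $r_g=\e^2g'-wg$. The rules \eqref{rules} give the exact identity
\begin{equation}\label{master}
\begin{split}
\frac{\cA(gA)}A={}&L_1g+r_g\Big(2\phi_x-\frac s{\e^2}\Big)+g\big(\e^2\phi_{xx}+\e^2\phi_x^2-s\phi_x\big)\\
&+\frac{gs}{\e^2}\big[-w-w\alpha'+2w'\alpha+4\Gamma\alpha^2\big]+g\Big[\frac{wk'}k-2\Gamma(d-1)\alpha+\dv Y\Big].
\end{split}
\end{equation}
We choose $\alpha$ to cancel the first bracket, and $k$ to cancel the second one near the optimal paths.

\subsection{Resolution of the Riccati equation}
Let $Q(z)=\int_0^z2y\,m_{b'}(y)\,dy$. Then
\begin{equation}\label{Q}
wQ''-w'Q'-4\Gamma Q=0 .
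\end{equation}
Indeed, the left-hand side vanishes at $0$, and its derivative $wQ'''+b'Q'$ vanishes by \eqref{ode}.

The function $\mathsf f(z)=Q(z)/z^2$ is analytic on $(-1,1)$ and positive on $[0,1]$, and its Taylor coefficients are $O(j^{-3})$. Letting $z\to1$ in \eqref{Q}, we get
\begin{equation}\label{f1}
\mathsf f(0)=1,\qquad\mathsf f(1)=\frac{T(b')}{2\Gamma}.
\end{equation}
The function $q(x)=Q(1-x)$ also solves \eqref{Q}. Consequently,
$$\alpha(x):=-\frac{wq'}{4\Gamma q}=\frac x{2\Gamma}+\frac{w(x)\,\mathsf f'(1-x)}{4\Gamma\,\mathsf f(1-x)}$$
cancels the first bracket of \eqref{master}. On $[\e,1+\rho]$ we have $0<\alpha\le Cx$, $|\alpha'|\le C$ and $|\alpha''|\le C\Lambda$. Moreover $\alpha(1)=1/(2\Gamma)$, and $\alpha\ge c$ on $[\frac12,1+\rho]$.

\subsection{Resolution of the transport equation}
In view of \eqref{Delta}, we want $wk'/k=(d-1)(2\Gamma\alpha-x-\beta)$. Since $m_b$ is in general singular at $1$, we regularize the solution. On $[0,1+\rho/2]$, set
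$$k(x)=\Bigg(\frac{\sqrt{\mathsf f(1)}}{\sqrt{\mathsf f(1-x)}\ m_b((1-\rho)x)}\Bigg)^{d-1}.$$
Then $k(0)=1$ and $c\le k\le C$. By \eqref{mb}, we have on $[\e,1+\rho/2]$
\begin{equation}\label{transp}
\frac{wk'}k=(d-1)(2\Gamma\alpha-x-\beta)+O(\rho\Lambda),\qquad|(\log k)'|\le C\Lambda,\qquad|(\log k)''|\le\frac C\rho .
\end{equation}
By \eqref{f1}, for $|x-1|\le2\delta$,
\begin{equation}\label{k1}
k(x)=\Bigg(\frac{\sqrt{T(b')}}{\sqrt{2\Gamma}\,T(b)}\Bigg)^{d-1}(1+O(\rho\Lambda)).
\end{equation}

\subsection{Choice of the profiles}
Define
$$h(x)=\int_0^x\chi(y/\e)e^{U(y)/\e^2}dy,\qquad H(x)=\e+\int_0^xe^{U(y)/\e^2}dy .$$
Thus $L_1h=\e\chi'(x/\e)e^{U/\e^2}$. Let $h_2$ be the solution of $L_1h_2=h$ which vanishes for $x\le\e$. The quasi-mode is $u_h$, and $u_{h_2}$ will serve to absorb the errors.

\begin{lemma}\label{prof}
On $[0,2]$, we have $h\le H\le h+C\e$ and $0\le h_2\le C\Lambda H$. On $[0,1+2\delta]$, we have $|r_h|\le C\delta H$ and $|r_{h_2}|\le C\delta\Lambda H$.
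\end{lemma}

\begin{proof}
The comparison of $h$ and $H$ is clear. For $0\le y\le x\le1$, the concavity of $w$ gives
$$U(x)-U(y)\ge\max\big(\tfrac12(x-y)w(x),\ \tfrac16(x-y)^2\big).$$
Hence
\begin{equation}\label{H}
H\le\frac{C\e^2}{w+\e}\,e^{U/\e^2}\le C\e H'\qquad\text{on }[0,1].
\end{equation}
For $1\le y\le x\le2$, we have $U(y)-U(x)\ge\frac12(x-y)(x-1)$. Inserting these bounds in $h_2'=\e^{-2}e^{U/\e^2}\int_0^xhe^{-U/\e^2}$ gives
$$0\le h_2'\le C\Lambda H'+\frac{CH\,\one_{x>1}}{x-1+\e},$$
and so $h_2\le C\Lambda H$.

Finally, $r_g(x)=\int_0^x(L_1g-w'g)$. We have $\int|L_1h|\le C\e^2$, and \eqref{H} gives $\int_0^xH\le C\delta H(x)$ for $x\le1+2\delta$. The bounds on $r_h$ and $r_{h_2}$ follow.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{s.proof}

\subsection{Action of the generator on the quasi-mode}
We first describe the geometry between the times $\sigma$ and $\sigma'$, when $\dist(Z_\sigma,\cP)\le2\rho$. Let $\mathsf e$ be a unit eigenvector for $-\lambda$. Then $Z=-\lambda\,\mathsf e\otimes\mathsf e+E$, with $E\mathsf e=0$, $|E|\le C\rho$ and $\frac14\le\lambda\le1+\delta$. If $\nu$ is the projection of $n$ on $\mathsf e^\perp$, then
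\begin{equation}\label{geo}
x=\lambda(1-|\nu|^2)+O(\rho|\nu|),\qquad\sqrt s=\lambda|\nu|\sqrt{1-|\nu|^2}+O(\rho|\nu|).
\end{equation}
In particular $x\le1+\delta+C\rho^2<1+\rho/2$. So $u_h$ and $u_{h_2}$ are smooth on the region visited up to time $\sigma'$.

Define
$$\cT=\{(Z,n):\ \e\le x\le1+2\delta,\ |\Delta|\le\e^{1/4},\ s\le\e^{5/4}\},\qquad\mathsf I=\E\int_0^{\sigma'}\langle\one_\cT HA\rangle(Z_t)\,dt .$$

\begin{proposition}\label{action}
Uniformly in $Z_0\in\cO$, the following holds.
\begin{enumerate}
\item $\E u_h(Z_{\sigma'})=(1+O(\e))\dfrac\e{\sqrt{2\pi}}\,\E\sigma+O(\e^{1/8})\,\mathsf I$.
\item $\mathsf I\le C\Lambda\big(\E u_h(Z_{\sigma'})+\e\,\E\sigma\big)$.
\item On $\mathsf S$, we have $u_h(Z_{\sigma'})=(1+O(\rho\Lambda))\dfrac\e{\sqrt{2\pi}\,\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Dynkin's formula on $[0,\sigma']$ to $u_g$, for $g\in\{h,h_2\}$. By \eqref{inter}, $Lu_g=\langle\cA(gA)\rangle$. By \eqref{pe},
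\begin{equation}\label{init}
\sup_\cO u_g\le\e^{-C}e^{1/(12\e^2)}=O(\e^\infty)\E\sigma .
\end{equation}

\smallskip\noindent\textbf{Inside $\cT$.}
We have $s/\e^2\le\e^{-3/4}$, $|\phi_x|\le C\e^{-3/4}$ and $\e^2|\phi_{xx}|\le\e$. In \eqref{master}, the first bracket vanishes, and the second one is $O(\e^{1/4})$ by \eqref{Delta} and \eqref{transp}. Since $\delta\e^{-3/4}=\e^{1/8}$, Lemma~\ref{prof} gives
\begin{equation}\label{in}
\cA(hA)=A\big(L_1h+O(\e^{1/8})H\big),\qquad\cA(h_2A)=A\big(h+O(\e^{1/8}\Lambda)H\big).
\end{equation}

\smallskip\noindent\textbf{Outside $\cT$.}
Both $\cA(gA)$ and $AL_1h$ vanish for $x<\e$. For $x\ge\e$, they are bounded by
$$\e^{-C}\exp\big((U(\min(x,1))-\alpha s)/\e^2\big).$$
We claim that their contribution outside $\cT$ is $O(\e^\infty)\E\sigma$.

Before time $\sigma$, this follows from \eqref{occ}, by distinguishing three cases.
\begin{itemize}
\item If $|\Delta|>\e^{1/4}$, then \eqref{occ} provides a factor $\exp(-\e^{-1/3}+\e^{-1/4})$.
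\item If $s>\e^{5/4}$ and $x\le\frac12$, then $|\Delta|\ge\e^{5/8}$ by \eqref{Delta}, and \eqref{occ} provides a factor $\exp(-\e^{-1/24})$.
\item If $s>\e^{5/4}$ and $x>\frac12$, then $\alpha s/\e^2\ge c\e^{-3/4}$, which dominates the loss $\e^{-1/4}$.
\end{itemize}
In each case the gain beats $e^{C\Lambda^2}$.

Between $\sigma$ and $\sigma'$, suppose that $x\ge1-\rho$ and $s\le\e^{5/4}$. Then \eqref{geo} gives first $|\nu|^2\le C\rho$ and $\lambda=1+O(\rho)$, and then
\begin{equation}\label{geo2}
s=|\nu|^2(1+O(\rho)),\qquad x=\lambda+O(\e^{23/24}),\qquad|\Delta|\le C\rho\Lambda .
\end{equation}
Hence $(Z,n)\in\cT$. If instead $x<1-\rho$ or $s>\e^{5/4}$, then
\begin{equation}\label{far}
U(\min(x,1))-\alpha s\le\tfrac16-c\,\e^{5/4}.
\end{equation}
Since $\sigma'-\sigma\le\e^{-1/2}$, the claim follows from \eqref{pe}.

\smallskip\noindent\textbf{Proof of (1).}
It remains to evaluate $\E\int_0^{\sigma'}\langle AL_1h\rangle\,dt$. The function $L_1h$ is supported in $[\e,2\e]$, where $A=1+O(\e+s/\e)$. Thus
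$$AL_1h=\e\,\zeta(x/\e)+O(\e^2+|Z|^2\one_{\e\le x\le2\e}),\qquad\zeta(y)=\chi'(y)e^{y^2/2}.$$
The Gaussian mean of $\zeta$ is $1/\sqrt{2\pi}$. The interval $[\sigma,\sigma']$ contributes $O(1)$. We conclude by Lemma~\ref{home}, recalling that $\Theta\le2\E\sigma$.

\smallskip\noindent\textbf{Proof of (2).}
By \eqref{in} and $h\ge H-C\e$, Dynkin's formula for $u_{h_2}$ gives
$$\E u_{h_2}(Z_{\sigma'})\ge\tfrac12\mathsf I-C\e\,\E\sigma .$$
On the other hand, $u_{h_2}\le C\Lambda(u_h+\e)$ by Lemma~\ref{prof}.

\smallskip\noindent\textbf{Proof of (3).}
Here $\lambda=1+\delta$. By \eqref{far}, the directions with $x<1-\rho$ or $s>\e^{5/4}$ contribute $O(\e^\infty)e^{1/(6\e^2)}$ to $u_h$. The other directions satisfy \eqref{geo2}, and they include the two caps $|\nu|\le\frac12\e^{5/8}$. For these directions $x-1\sim\delta\gg\e$, so Laplace's method gives
$$h(x)=\sqrt{2\pi}\,\e\,e^{1/(6\e^2)}(1+O(\e)).$$
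Moreover $\alpha s=|\nu|^2(1+O(\rho))/(2\Gamma)$. Integrating in $\nu$ and using \eqref{k1}, we get
$$u_h(Z_{\sigma'})=\sqrt{2\pi}\,\e\,e^{\frac1{6\e^2}}\ \frac{2\,(2\Gamma\pi\e^2)^{\frac{d-1}2}}{|S^{d-1}|}\Bigg(\frac{\sqrt{T(b')}}{\sqrt{2\Gamma}\,T(b)}\Bigg)^{d-1}(1+O(\rho\Lambda)).$$
By \eqref{kappa}, this is the announced formula.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th2}}
Items (1) and (2) of Proposition~\ref{action} give
$$\E u_h(Z_{\sigma'})=(1+O(\e^{1/8}\Lambda))\frac\e{\sqrt{2\pi}}\,\E\sigma .$$
Outside $\mathsf S\cup\mathsf B$, we have $Z_{\sigma'}\in\cO$, and \eqref{init} applies. Since $u_h\le Ce^{1/(6\e^2)}$, the event $\mathsf B$ contributes $O(\e^\infty)\E\sigma$ by \eqref{bad}. By item (3),
$$\E u_h(Z_{\sigma'})=(1+O(\rho\Lambda))\frac\e{\sqrt{2\pi}\,\kappa}\,\P(\mathsf S)+O(\e^\infty)\E\sigma .$$
Comparing the two expressions proves Theorem~\ref{th2}, and hence Theorem~\ref{th1}. \qed

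\subsection{On Assumption \textbf{[A]}}\label{s.flow}
Let $\mathsf u(y,dt)$ be a centered Gaussian velocity field on $\R^d$, white in time, with a smooth, non-constant, $O(d)$-covariant covariance $\mathsf D_{ik}(y-y')\,dt$. In units of the Stokes time, a particle obeys
$$dy_t=v_t\,dt,\qquad dv_t=-v_t\,dt+\mathsf u(y_t,dt).$$
Differentiating with respect to the initial position gives \eqref{lin}, where $Z_0$ is the gradient of the initial particle velocity and $\e W_t=\int_0^t\nabla\mathsf u(y_{t'},dt')$.

By homogeneity, this continuous martingale has the deterministic bracket $-t\,\partial_j\partial_l\mathsf D_{ik}(0)$. It is thus a Brownian motion. Its covariance is isotropic and symmetric in $(j,l)$. With $2\e^2=-\partial_1^2\mathsf D_{11}(0)$, it has the form in \textbf{[A]}, with $b=1-\Gamma$. Positivity of the covariance reads $\frac13\le\Gamma\le\frac{d+1}{d-1}$, and then $b\le\frac23<2$. Theorem~\ref{th1} therefore applies to every such flow.

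\end{document}
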